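\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\MF}{\mathbb M_{\F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\up}{{\uparrow}}

\title{Mathias forcing and Menger filters: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Chodounsk\'y,
Repov\v{s}, and Zdomskyy that the Mathias forcing of a filter adds no
dominating reals exactly when the filter is Menger. The proof needs neither
a pigeonhole argument on stems nor a combinatorial translation of the
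problem, and it also yields their characterization of Hurewicz filters.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{filter} we mean a family $\F$ of infinite subsets of $\w$ which
includes the co-finite ones and is stable under supersets and finite
intersections. The conditions of its \emph{Mathias forcing} $\MF$ are the
pairs $\la s,F\ra$, where $F\in\F$ and the \emph{stem} $s$ is a subset of
$\min F$. We have $\la t,H\ra\leq\la s,F\ra$ when $s$ is an initial segment
of $t$ and $(t\setminus s)\cup H\subset F$. A function $g\in\w^\w$ in a
generic extension of $V$ is \emph{dominating} if each $f\in\w^\w\cap V$
satisfies $f(n)\leq g(n)$ for almost all (i.e., all but finitely many) $n$.

The study of filters for which $\MF$ adds no such function goes back to
Canjar \cite{Can88}. The purpose of this note is to simplify the proof of
the following result of Chodounsk\'y, Repov\v{s}, and Zdomskyy
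\cite[Theorem~1.1]{CRZ}.

\begin{theorem}\label{main}
A filter $\F$ is a Menger subspace of $\mathcal P(\w)$ if and only if
$\MF$ adds no dominating reals.
\end{theorem}

Here $\mathcal P(\w)$ carries the topology of the Cantor space. A space is
\emph{Menger} if from any open covers $\U_n$, $n\in\w$, one can select
finite $\V_n\subset\U_n$ so that each point lies in $\bigcup\V_n$ for some
$n$. Replacing ``some'' by ``almost all'' defines the \emph{Hurewicz}
spaces, see \cite{COC2}.

In \cite[Section~2]{CRZ} the theorem is derived from a combinatorial
characterization due to Hru\v{s}\'ak and Minami \cite[Theorem~3.8]{HM},
which is phrased in terms of a filter $\F^{<\w}$ on $[\w]^{<\w}$. The
shortest proof of that characterization known to us is the one given, in a
more general setting, by Guzm\'an and Kalajdzievski \cite[Section~2]{GK},
following \cite{GHM}. A direct route to Theorem~\ref{main} is indicated in
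\cite[Remark~4.2]{CRZ}, and one half of it is carried out in
\cite[Lemma~5.3]{CRZ}. Each of these routes involves two preparatory
reductions.
\begin{itemize}
\item Arbitrary open covers are replaced by covers consisting of sets
$\{A: q\subset A\}$ with $q$ finite.
\item Given a name for a dominating real, one chooses for every
$f\in\w^\w$ an integer and a condition forcing domination of $f$ beyond
that integer. A pigeonhole argument then gives a dominating family of
functions $f$ on which the stem and the integer are constant, and the
covers are built for this one stem.
\end{itemize}
The second reduction also appears in the recent paper
\cite[Section~2]{BDO}. In their work on eventually different reals,
Chodounsk\'y, Guzm\'an, and Hru\v{s}\'ak \cite{CGH} instead enumerate all
stems and treat finitely many at a time by an inner induction.

We make neither reduction, and we do not enumerate stems. Instead we let a
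point of the filter carry the stem: in the $n$th cover, a set $A\in\F$
stands for the condition $\la A\cap n,A\setminus n\ra$. As $n$ grows these
conditions get stronger, and every condition lies on such a chain. One
sequence of covers, written down explicitly from a name, therefore handles
all conditions at once. Its members need not be closed under supersets,
which is what allows them to record the stem. Remark~\ref{credit} lists the
ideas that we retain from the earlier proofs.

A poset is \emph{almost $\w^\w$-bounding} if, given a name $\dot g$ for an
element of $\w^\w$ and a condition $q$, one can find $f\in\w^\w$ such that
for each infinite $I\subset\w$ some extension of $q$ forces that
$\dot g(n)\leq f(n)$ for infinitely many $n\in I$. In
Section~\ref{hurewicz} the same argument gives the second characterization
from \cite[Theorem~1.4]{CRZ}.

\begin{theorem}\label{main2}
A filter $\F$ is Hurewicz if and only if $\MF$ is almost $\w^\w$-bounding.
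\end{theorem}

Apart from the basics of forcing, the proofs use only that $\mathcal P(\w)$
is compact and second countable.

\section{Proof of Theorem~\ref{main}}

Fix a filter $\F$. An \emph{array} is a family $\la U_{n,k}: n,k\in\w\ra$
of open subsets of $\mathcal P(\w)$ each of whose rows
$U_{n,0}\subset U_{n,1}\subset\cdots$ is an increasing cover of $\F$. We
use the Menger property in the following standard form.

\begin{observation}\label{arrays}
$\F$ is Menger if and only if for every array there is $f\in\w^\w$ such that
\begin{equation}\tag{$*$}\label{star}
\text{each $A\in\F$ belongs to $U_{n,f(n)}$ for infinitely many $n$.}
\end{equation}
\end{observation}

\begin{proof}
If $\F$ is Menger, split $\w$ into infinitely many infinite pieces and apply
the definition to the rows indexed by each piece. For the converse, turn
the $n$th given cover into a row by taking a countable subcover
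$\{O_i:i\in\w\}$ and letting $U_{n,k}=O_0\cup\dots\cup O_k$.
\end{proof}

For $A\in\F$ and $n\in\w$ put
\[ p_n(A)=\la A\cap n,\ A\setminus n\ra\in\MF. \]
Then $p_0(A)\geq p_1(A)\geq\cdots$, and every condition has this form, since
$\la s,F\ra=p_{\min F}(s\cup F)$.

The first claim turns names into arrays.

\begin{claim}\label{name_to_array}
For every name $\dot g$ for an element of $\w^\w$ there is an array such
that, whenever $A\in\F\cap U_{n,k}$, some extension of $p_n(A)$ forces
$\dot g(n)\leq k$.
\end{claim}

\begin{proof}
Let
\[ U_{n,k}=\{A\subset\w:\ A\cap n\subset t\subset A
\text{ for some $\la t,H\ra$ forcing $\dot g(n)\leq k$}\}. \]
These sets increase with $k$. They are open because, for fixed $t$, the
requirement $A\cap n\subset t\subset A$ involves finitely many coordinates
of $A$. Each row covers $\F$: for $A\in\F$, take as $\la t,H\ra$ any
extension of $p_n(A)$ deciding $\dot g(n)$. Finally, if $A\in\F$ and
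$\la t,H\ra$ witnesses $A\in U_{n,k}$, then
$\la t,(H\cap A)\setminus n\ra$ extends both $\la t,H\ra$ and $p_n(A)$.
\end{proof}

The second claim goes in the opposite direction. Let $\dot X$ name the union
of the stems in the generic filter. Clearly $p_k(A)$ forces
$\dot X\cap k=A\cap k$. Also, $\dot X\setminus A$ is forced to be finite for
each $A\in\F$, as any $\la s,F\ra$ can be extended to $\la s,F\cap A\ra$.
For $B\subset\w$ we write $\up B$ for the compact set of all supersets of
$B$ in $\mathcal P(\w)$. The symbols $\F$ and $U_{n,k}$ always denote ground
model sets; they are not reinterpreted in extensions.

\begin{claim}\label{array_to_name}
For every array there is a name $\dot g$ for an element of $\w^\w$ such that
each $A\in\F$ is forced to belong to $U_{n,\dot g(n)}$ for almost all $n$.
\end{claim}

\begin{proof}
Let $\dot g(n)$ name the least $k$ such that every member of $\F$ containing
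$\dot X\cap[n,k)$ belongs to $U_{n,k}$. Each $A\in\F$ is forced to contain
$\dot X\setminus n$ for almost all $n$, so we only have to check that such a
$k$ is forced to exist.

Fix $n$ and a condition $p_m(A)$. The compact sets
\[ \up(A\cap[n,k))\setminus U_{n,k},\qquad k\geq m, \]
decrease with $k$, and their intersection is empty because
$\up(A\setminus n)\subset\F\subset\bigcup_k U_{n,k}$. So one of them is
empty. For the corresponding $k$, the condition $p_k(A)\leq p_m(A)$ forces
$\dot X\cap[n,k)=A\cap[n,k)$, and hence that $k$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\F$ be Menger and let $\dot g$ be a name for an element of $\w^\w$. Take
$f$ satisfying \eqref{star} for the array of Claim~\ref{name_to_array}.
Given a condition $p_m(A)$, there are arbitrarily large $n\geq m$ with
$A\in U_{n,f(n)}$, and for each of them $p_n(A)\leq p_m(A)$ has an extension
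forcing $\dot g(n)\leq f(n)$. By density, it is forced that
$\dot g(n)\leq f(n)$ for infinitely many $n$, so $\dot g$ does not dominate
$f+1$.

Conversely, suppose that some extension by $\MF$ contains no dominating
real. Given an array, let $g$ be the value in this extension of the name from
Claim~\ref{array_to_name}, and take $f\in\w^\w\cap V$ with $g(n)<f(n)$ for
infinitely many $n$. Since the rows increase, $f$ satisfies \eqref{star}.
This statement is absolute, so it holds in $V$, and $\F$ is Menger.
\end{proof}

\begin{remark}\label{credit}
Forming covers from the stems of conditions deciding $\dot g(n)$, and reading
a function off the tails of the generic set, are ideas from the earlier
proofs, see \cite{HM}, \cite[Section~4]{CRZ}, and \cite[Section~2]{GK}. The
use of the compactness of $\up B$ comes from \cite[Claim~2.1]{CRZ}. Thus
Claim~\ref{array_to_name} merges the ideas of \cite[Claims~2.1
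and~4.1]{CRZ} into a single density argument. Describing a condition by one
infinite set and one integer is familiar from the Ellentuck space, see
\cite{Tod10}. What is new, to our knowledge, is
Claim~\ref{name_to_array}: cutting $A$ at the same $n$ at which $\dot g$ is
evaluated makes it unnecessary to fix or enumerate stems.
\end{remark}

\section{Hurewicz filters}\label{hurewicz}

Passing from covers to rows as in Observation~\ref{arrays}, we see that $\F$
is Hurewicz if and only if for every array there is $f\in\w^\w$ such that
\begin{equation}\tag{$**$}\label{starstar}
\text{each $A\in\F$ belongs to $U_{n,f(n)}$ for almost all $n$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\F$ be Hurewicz and let $\dot g$ be a name for an element of $\w^\w$.
Take $f$ satisfying \eqref{starstar} for the array of
Claim~\ref{name_to_array}, and let $I\subset\w$ be infinite. Given a
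condition $p_m(A)$, for all sufficiently large $n\in I$ the condition
$p_n(A)\leq p_m(A)$ has an extension forcing $\dot g(n)\leq f(n)$. By
density, every condition forces that $\dot g(n)\leq f(n)$ for infinitely many
$n\in I$.

Conversely, let $\MF$ be almost $\w^\w$-bounding. Given an array, take
$\dot g$ from Claim~\ref{array_to_name}, and let $f$ be provided by the
definition for $\dot g$ and $q=\la\emptyset,\w\ra$. For $A\in\F$ put
$I=\{n: A\notin U_{n,f(n)}\}$. By the choice of $\dot g$, it is forced that
$f(n)<\dot g(n)$ for almost all $n\in I$. By the choice of $f$, the set $I$
must then be finite. This is \eqref{starstar}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BDO}
T. Benhamou, N. Dobrinen, T. \"Ozalp,
\emph{Tukey-idempotency and strong p-points},
preprint, 2025, arXiv:2511.01050.

\bibitem{Can88}
R. M. Canjar,
\emph{Mathias forcing which does not add dominating reals},
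Proc. Amer. Math. Soc. \textbf{104} (1988), 1239--1248.

\bibitem{CGH}
D. Chodounsk\'y, O. Guzm\'an, M. Hru\v{s}\'ak,
\emph{Mathias--Prikry and Laver type forcing; summable ideals, coideals, and
$+$-selective filters},
Arch. Math. Logic \textbf{55} (2016), 493--504.

\bibitem{CRZ}
D. Chodounsk\'y, D. Repov\v{s}, L. Zdomskyy,
\emph{Mathias forcing and combinatorial covering properties of filters},
J. Symb. Log. \textbf{80} (2015), 1398--1410.
Numbering as in arXiv:1401.2283.

\bibitem{GHM}
O. Guzm\'an, M. Hru\v{s}\'ak, A. Mart\'{\i}nez-Celis,
\emph{Canjar filters II: proofs of $\mathfrak b<\mathfrak s$ and
$\mathfrak b<\mathfrak a$ revisited},
RIMS K\^oky\^uroku \textbf{1895} (2014).

\bibitem{GK}
O. Guzm\'an, D. Kalajdzievski,
\emph{The ultrafilter and almost disjointness numbers},
Adv. Math. \textbf{386} (2021), 107805; arXiv:2012.02306.

\bibitem{HM}
M. Hru\v{s}\'ak, H. Minami,
\emph{Mathias--Prikry and Laver--Prikry type forcing},
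Ann. Pure Appl. Logic \textbf{165} (2014), 880--894.

\bibitem{COC2}
W. Just, A. W. Miller, M. Scheepers, P. J. Szeptycki,
\emph{The combinatorics of open covers II},
Topology Appl. \textbf{73} (1996), 241--266.

\bibitem{Tod10}
S. Todorcevic,
\emph{Introduction to Ramsey spaces},
Ann. of Math. Stud. 174, Princeton University Press, 2010.

\end{thebibliography}

\end{document}
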